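\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Asymptotic independence at all loads in parallel server systems with cancel-on-completion redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ parallel servers under cancel-on-completion redundancy: a class $j$ job sends $d_j$ components to randomly chosen servers and departs once $k_j$ of them are finished. Stolyar asked whether, as $n\to\infty$, the steady-state workloads are always asymptotically independent for the full range of loads. This was known under extra conditions, such as i.i.d.\ component sizes with increasing hazard rate.

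We prove that it holds for arbitrary exchangeable component sizes with finite mean. No moment of lower order would suffice. We also show that the mean-field fixed point is unique and that the stability thresholds converge.

When cancellations are present, we further treat the end of the range, where the load tends to $1$ at an arbitrary rate, and the system without a boundary. The mean-field dynamics has a single traveling wave, with a single speed. For non-lattice sizes, the centered steady-state workloads are asymptotically independent and are distributed according to this wave.
\end{abstract}

\section{Introduction}

We consider the parallel server model with cancel-on-completion (c.o.c.) redundancy studied by Stolyar \cite{St21}. Jobs arrive at $n$ unit-speed first-come-first-served servers at total rate $\lambda^n n$. A class $j$ job puts one component on each of $d_j$ randomly chosen servers. When $k_j$ of the components have been served, the others are removed. The work that a job really adds depends on the workloads it finds. Hence neither the load nor the stability threshold $\bar\lambda^n$ can be read off from the parameters.

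Let $n\to\infty$ with $\lambda^n\to\lambda$. {\bf Steady-state asymptotic independence (SSAI)} means that the stationary workloads of finitely many servers converge to i.i.d.\ random variables. {\bf SSAI for the full range of loads (SSAI-FRL)} means that this happens for all $\lambda$ in an interval $[0,\bar\lambda)$, and that the limiting load sweeps all of $[0,1)$ on this interval. The main theorem of \cite{St21} (Theorem 5.3; we use the numbering of the arXiv version) derives SSAI-FRL from three additional hypotheses: a uniqueness condition for mean-field fixed points, finite second moments, and a non-degeneracy assumption that excludes, for example, identical component sizes. Whether SSAI-FRL can ever fail is posed there as an open problem.

We show that it cannot. Our results use only the standing assumptions of \cite{St21}, namely finite means and non-triviality. They are as follows.
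\begin{itemize}
\item Loads below $1$.
\begin{itemize}
\item SSAI-FRL always holds, and $\bar\lambda^n\to\bar\lambda$ (Theorem~\ref{thm-main}).
\item The uniqueness condition of \cite{St21} is always satisfied (Theorem~\ref{thm-unique}).
\end{itemize}
\item Loads tending to $1$, and the free (unregulated) system, when some class has $k_j<d_j$.
\begin{itemize}
\item Centered workloads are tight, uniformly in the load (Theorem~\ref{thm-tight}).
\item The traveling wave and its speed are unique (Theorem~\ref{thm-wave}).
\item Centered stationary states concentrate on the wave, up to a rounding effect for lattice sizes (Theorem~\ref{thm-critical}).
\end{itemize}
\end{itemize}

The closest prior work is \cite{St21} and its sequel \cite{St25}. In \cite{St21}, SSAI-FRL is proved for i.i.d.\ sizes with increasing hazard rate, by way of a property called $D$-monotonicity. Paper \cite{St25} fixes $\lambda$ and varies the server speed $v$. Assuming finite second moments and non-degeneracy, it shows that the free system has a wave for each $v$ in a non-empty interval $[v_{min},v_{max}]$, and that SSAI holds for $v>v_{max}$. As $v\downarrow v_{max}$ the load increases to some $\bar\rho\le1$. The equalities $v_{min}=v_{max}$ and $\bar\rho=1$ are obtained under further conditions, such as $D$-monotonicity. Our results give both equalities in general, and they dispense with the moment and non-degeneracy assumptions.

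For work-conserving schemes, SSAI was proved in \cite{BLP12,SS21}. The second of these papers covers c.o.c.\ with i.i.d.\ exponential sizes. For general sizes, asymptotic independence has served as an ansatz for computing delays \cite{Gardner17,HBV19}, and Theorem~\ref{thm-main} justifies that ansatz for the c.o.c.\ model. Concentration of stationary states on a traveling wave was proved in \cite{St22} for particles with rank-dependent jump rates. The recent paper \cite{JS26} constructs waves for several pairwise interactions, and links them to finite systems under the hypothesis of steady-state asymptotic independence.

\subsection{Discussion of the approach}

Several ingredients come from \cite{St21}: the fixed point equation, the use of shifted improper fixed points as bounds, the choice of arrival rates that give a prescribed load, and the derivation of tightness from the fact that lightly loaded servers receive more work. We add three things.

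First, we prove uniqueness by sliding one fixed point along the other until they touch, in the spirit of Berestycki and Nirenberg \cite{BN91}. The danger is that the contact occurs at infinity. We rule this out by observing that every fixed point is automatically strictly subcritical in its right tail.

Second, we replace the quadratic Lyapunov function of \cite{St21} by one of linear growth, and we locate the bulk of the workloads by a trimmed mean. All drift computations then need first moments only.

Third, at the critical rate we compare the dynamics with a perturbed wave. Such barriers are classical for bistable equations \cite{FM77,Chen97}, where they rely on the stability of the two limiting states. Here every constant is an equilibrium, so we use instead the drift of both tails toward the bulk.

\subsection{Paper layout}

Sections~\ref{sec-notation} and \ref{sec-model} give the notation and the model, and Section~\ref{sec-results} states the results. Section~\ref{sec-ml} collects properties of the mean-field dynamics. Fixed points are analyzed in Section~\ref{sec-fp}, tightness is proved in Section~\ref{sec-tight}, and SSAI-FRL in Section~\ref{sec-main}. Sections~\ref{sec-wave} and \ref{sec-critical} deal with the critical rate. Section~\ref{sec-example} shows that finite means are needed.

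\section{Basic notation and terminology}
\label{sec-notation}

We write $\|\cdot\|$ for the sup-norm, $\bI$ for an indicator, $\Rightarrow$ for convergence in distribution, and $|\xi|=\sum_i|\xi_i|$. U.o.c.\ means uniformly on compact sets.

Let $\cG$ be the set of non-decreasing right-continuous functions $G:\R\to[0,1]$ with $G(-\infty)=0$. These are distribution functions with mass $1-G(\infty)$ at $+\infty$. (Papers \cite{St21,St25} work with $x=1-G$.) We call $G$ \emph{proper} if $G(\infty)=1$. Let $\cP$ be the set of proper elements, and $\cG_+$ the set of elements vanishing on $(-\infty,0)$. We give $\cG$ the topology of $L^1_{loc}(\R)$, which amounts to convergence at continuity points. On $\cP$ it is the weak topology.

The quantiles of $G$ are $q_u(G)=\min\{w: G(w)\ge u\}$, $0<u<G(\infty)$. For $G\in\cP$ define the \emph{center} and the \emph{centered version} by
$$
m(G)=2\int_{1/4}^{3/4}q_u(G)\,du,\qquad \mathring G=G(\cdot+m(G)).
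$$
The center is continuous on $\cP$ and commutes with translations. For proper $H\le G$,
\begin{equation}\label{eq-center}
0\le m(H)-m(G)\le 2\int_\R (G-H)\,dw .
\end{equation}

The following standard fact lets us use stationarity without knowing any moments.

\begin{lem}\label{lem-zero}
Let real random variables $Z_0,Z_1$ have the same distribution. If one of $(Z_1-Z_0)^\pm$ is integrable, then $\E(Z_1-Z_0)=0$.
\end{lem}

\begin{proof}
Clip both variables to $[-c,c]$. The positive and negative parts of their difference then have equal means, and they increase to $(Z_1-Z_0)^\pm$ as $c\uparrow\infty$.
\end{proof}

\section{Model and asymptotic regime}
\label{sec-model}

\subsection{Model}

There are $n$ servers, with workloads $W_i^n(t)$, and finitely many job classes $j$. Class $j$ jobs arrive as a Poisson process of rate $\lambda^n\pi_j^n n$, where $\sum_j\pi^n_j=1$. Such a job selects $d_j$ distinct servers uniformly at random. It independently draws component sizes $\xi^{(j)}=(\xi^{(j)}_1,\dots,\xi^{(j)}_{d_j})$ from an exchangeable distribution $F_j$ on $\R_+^{d_j}$. The selected workloads $W_1,\dots,W_{d_j}$ are then replaced by
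\begin{equation}\label{eq-update}
W_i\vee\big((W_i+\xi^{(j)}_i)\wedge T\big),\qquad T=\text{the $k_j$-th smallest of the numbers } W_l+\xi^{(j)}_l,
\end{equation}
where $1\le k_j\le d_j$. This map is non-decreasing in the workloads. Between arrivals each workload decreases at rate $1$ until it reaches $0$. Let $\bar d=\max_jd_j$.

Unless stated otherwise, $n\to\infty$, $\lambda^n\to\lambda\ge0$ and $\pi_j^n\to\pi_j$, with $d_j,k_j,F_j$ fixed. Except in Section~\ref{sec-example}, we make the standing assumptions of \cite{St21}.

\begin{assumption}\label{ass}
(i) $0<\E\xi_1^{(j)}<\infty$ for all $j$.

(ii) For some class with $\pi_j>0$, with positive probability fewer than $k_j$ of the sizes are zero.
\end{assumption}

Part (ii) only says that jobs can add work to an empty system. We say that the system \emph{has cancellations} if $k_j<d_j$ for some class with $\pi_j>0$.

Let $G^n_t(w)=\frac1n\sum_i\bI\{W^n_i(t)\le w\}$. The system is \emph{stable} if $W^n(\cdot)$ is positive Harris recurrent. In that case $W^n(\infty)$ denotes the stationary workload vector. Otherwise we set $W^n(\infty)=(\infty,\dots,\infty)$. Let $G^n$ be the empirical distribution function of $W^n(\infty)$, and let $\rho^n=1-\E G^n(0)$ be the \emph{load}. For fixed $n$ and $\pi^n$, let $\bar\lambda^n$ be the supremum of the rates $\lambda^n$ at which the system is stable. We use two facts about finite systems.

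\begin{prop}[\cite{St21}, Section 6 and Theorem 5.1]\label{prop-finite}
Let $n\ge\bar d$ be such that the class in Assumption~\ref{ass}(ii) has $\pi_j^n>0$.

(i) The process started empty is stochastically non-decreasing in time, and converges in distribution to $W^n(\infty)$.

(ii) The system is stable for $\lambda^n<\bar\lambda^n$, and the map $\lambda^n\mapsto\rho^n$ takes $[0,\bar\lambda^n)$ onto $[0,1)$.
\end{prop}

In the \emph{free system} the workloads take values in $\R$ and do not stop at $0$. We call it \emph{stationary} if the process $\mathring G^n_t$ is stationary, and we then write $G^n=G^n_0$. (Conditions for the existence of a stationary regime are given in \cite[Section 16]{St21}.) For contrast, the original system is called \emph{regulated}.

\subsection{Level crossings, fixed points and waves}

For a function $Z$ of the class and of the size vector, put
$$
\av{Z}=\sum_j\pi_jd_j\,\E Z(j,\xi^{(j)}).
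$$
Inside the brackets we omit the index $j$. Note that $\av1\le\bar d$.

Let $Q_j(p_2,\dots,p_{d_j})$ be the probability of fewer than $k_j$ successes in independent trials with success probabilities $p_2,\dots,p_{d_j}$. It is non-increasing and $1$-Lipschitz in each argument, and $Q_j\equiv1$ if $k_j=d_j$. For a function $G$ (with values in $[0,1]$ where needed) define
$$
\Delta G(w)=G(w)-G(w-\xi_1),\qquad Q_G(w)=Q\big(G(w-\xi_2),\dots,G(w-\xi_d)\big),
$$
$$
h[G](w)=\av{\Delta G(w)\,Q_G(w)}.
$$
By \eqref{eq-update}, server $1$ moves from $(-\infty,w]$ to $(w,\infty)$ exactly when $W_1\le w<W_1+\xi_1$ and fewer than $k$ of the other numbers $W_l+\xi_l$ are at most $w$. So $h[G](w)$ is the mean number of up-crossings of level $w$ caused by a job whose selected workloads are i.i.d.\ with distribution $G$. This is the functional $h$ of \cite{St21}.

\begin{definition}
A \emph{fixed point} (FP) at rate $\lambda$ is a non-zero $G\in\cG_+$ such that
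\begin{equation}\label{eq-fp}
G(w)=G(0)+\lambda\int_0^w h[G](u)\,du,\qquad w\ge0 .
\end{equation}
A \emph{wave} at rate $\lambda$ is a continuously differentiable $\phi\in\cP$ such that $\phi'=\lambda h[\phi]$ on $\R$.
\end{definition}

\section{Main results}
\label{sec-results}

\subsection{Steady-state asymptotic independence for the full range of loads}

\begin{thm}\label{thm-main}
There is $\bar\lambda\in(0,\infty)$ for which the following holds.

(i) If $\lambda<\bar\lambda$, there is a unique proper FP $G^{*,\lambda}$. The system is stable for all large $n$, and $\|G^n-G^{*,\lambda}\|\to0$ in probability. Consequently, for every $r\ge1$,
$$
(W_1^n(\infty),\dots,W_r^n(\infty))\Rightarrow(W_1^*,\dots,W_r^*),
$$
where the $W_i^*$ are i.i.d.\ with distribution function $G^{*,\lambda}$.

(ii) For each $w\ge0$, $G^{*,\lambda}(w)$ is continuous and strictly decreasing in $\lambda$, and tends to $0$ as $\lambda\uparrow\bar\lambda$. In particular, the limiting load $\rho(\lambda)=1-G^{*,\lambda}(0)$ is an increasing homeomorphism of $[0,\bar\lambda)$ onto $[0,1)$.

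(iii) If $\lambda\ge\bar\lambda$, there is no FP, and $W_1^n(\infty)\Rightarrow\infty$.

(iv) $\bar\lambda^n\to\bar\lambda$.
\end{thm}

Parts (i)--(iii) are proved in Section~\ref{sec-main}, and part (iv) in Section~\ref{sec-wave}. The next theorem, proved in Section~\ref{sec-fp}, shows that Condition 12.1 of \cite{St21} is never a restriction.

\begin{thm}\label{thm-unique}
For every $\lambda\ge0$ and $\ell\in(0,1]$ there is at most one FP $G$ with $G(\infty)=\ell$.
\end{thm}

\subsection{Critical load and the free system}

In this subsection we assume that the system has cancellations. (Otherwise each server is asymptotically an M/G/1 queue.)

\begin{thm}\label{thm-tight}
There is a function $e(R)$, tending to $0$ as $R\to\infty$, with the following property. For any sequence of stationary systems, regulated or free, with arbitrary rates $\lambda^n>0$,
$$
\limsup_{n\to\infty}\E\int_{|w|>R}d\mathring G^n(w)\le e(R).
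$$
In particular, the distributions of $\mathring G^n$ are tight on $\cP$.
\end{thm}

The proof is in Section~\ref{sec-tight}.

\begin{thm}\label{thm-wave}
A wave at rate $\lambda$ exists if and only if $\lambda=\bar\lambda$, and it is unique up to translation. If $\phi$ is the centered wave, then $\mathring G^{*,\lambda}\to\phi$ as $\lambda\uparrow\bar\lambda$.
\end{thm}

After a time change, speed $v$ and rate $\lambda$ become speed $1$ and rate $\lambda/v$. So in the notation of \cite{St25} this theorem gives $v_{min}=v_{max}=\lambda/\bar\lambda$.

Let $\Xi$ be the union of the supports of $\xi_1^{(j)}$ over the classes with $\pi_j>0$. Let $\LL$ be the closed subgroup of $\R$ generated by $\Xi$. Either $\LL=\R$ (the \emph{non-lattice} case), or $\LL=\sigma\Z$ for some $\sigma>0$. Define
$$
\cW=\{G\in\cP:\ \text{for some $a$, } G(\cdot+a)\le\phi \text{ with equality on a coset of }\LL\}.
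$$
This set is closed in $\cP$. In the non-lattice case it consists of the translates of $\phi$. In the lattice case its elements satisfy $\phi(\cdot-\sigma)\le\mathring G\le\phi(\cdot+\sigma)$.

\begin{thm}\label{thm-critical}
Consider either (a) stable regulated systems with $\lambda^n\to\bar\lambda$, or (b) stationary free systems with $\lambda^n\to\lambda>0$.

(i) Every limit point of the distributions of $\mathring G^n$ is concentrated on $\cW$.

(ii) In the non-lattice case, $\|\mathring G^n-\phi\|\to0$ in probability. Hence the centered workloads of $r$ randomly chosen servers converge in distribution to i.i.d.\ variables with distribution function $\phi$.

(iii) In case (b), the mean velocity $\E[m(G_1^n)-m(G_0^n)]$ converges to $\lambda/\bar\lambda-1$.
\end{thm}

Theorems~\ref{thm-wave} and \ref{thm-critical} are proved in Section~\ref{sec-critical}. By Theorem~\ref{thm-main}, case (a) covers every sequence of stable systems with $\rho^n\to1$. Thus, for non-lattice sizes, centered workloads decouple uniformly over the whole stability region. More precisely, put $\mathring G^{*,\lambda}=\phi$ for $\lambda\ge\bar\lambda$, and let $L$ be the L\'evy metric. Applying the three theorems along subsequences on which $\lambda^n$ converges gives
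$$
\lim_{n\to\infty}\ \sup_{\lambda^n<\bar\lambda^n}\E\, L(\mathring G^n,\mathring G^{*,\lambda^n})=0 .
$$
The lattice case is different for a simple reason. If all sizes lie in $\sigma\Z$, the free system preserves configurations whose gaps lie in $\sigma\Z$, and these cannot approximate the continuous function $\phi$.

\section{Mean-field limits}
\label{sec-ml}

We begin with elementary properties of $h$. Let $G,H,K\in\cG$ and $D=K-H$. The function $Q_G$ is non-increasing, and $\int_\R\Delta G\,dw=\xi_1G(\infty)$. Also,
\begin{equation}\label{eq-lip}
0\le h[G]\le\bar d\,G,\qquad |h[K](w)-h[H](w)|\le\Big\langle|D(w)|+\sum_{l=1}^d|D(w-\xi_l)|\Big\rangle .
\end{equation}
So $h$ is Lipschitz in the sup-norm and continuous in $L^1_{loc}$. We will often use the identity
\begin{equation}\label{eq-id}
h[H](w)-h[K](w)=\av{(D(w-\xi_1)-D(w))\,Q_K(w)}+\av{\Delta H(w)\,(Q_H(w)-Q_K(w))}.
\end{equation}
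If $K\ge H$, the last term is non-negative, and therefore
\begin{equation}\label{eq-order}
h[H](w)-h[K](w)\ge\av{D(w-\xi_1)\,Q_K(w)}-\bar d\,D(w).
\end{equation}

Let $b\in[-\infty,\infty)$, and let $G\in\cG$ vanish to the left of $b$. The \emph{mean-field limit} with boundary $b$ and initial state $G$ is the solution $G_t=S_t^bG\in\cG$ of
\begin{equation}\label{eq-ml}
G_t(w)=\bI\{w\ge b\}\Big[G(w+t)-\lambda\int_0^th[G_s](w+t-s)\,ds\Big].
\end{equation}
The FPs are the non-zero stationary solutions with $b=0$. The waves are the proper stationary solutions with $b=-\infty$. Versions of the next two lemmas appear in \cite{St21,St25}. We give short proofs of the forms that we need, using no moment assumption.

\begin{lem}\label{lem-ml}
Equation \eqref{eq-ml} has a unique solution. The maps $S_t^b$ form a semigroup and preserve $G(\infty)$. The element $S_t^bG$ is jointly continuous in $(b,G)$. It is non-decreasing in $G$, and non-increasing in $b$ and in $\lambda$.
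\end{lem}

\begin{proof}
Take $\alpha>\lambda\bar d$ and put $\Gamma G=G-(\lambda/\alpha)h[G]$. Draw a workload from $G$. With probability $\lambda\pi_jd_j/\alpha$, apply to it the class $j$ update \eqref{eq-update}, with independent companions drawn from $G$. The result has distribution function $\Gamma G$. Hence $\Gamma$ maps $\cG$ to itself and preserves both $G(\infty)$ and order. It is non-increasing in $\lambda$ because $h\ge0$.

Integrating along the lines $w+t=\text{const}$ shows that \eqref{eq-ml} is equivalent to
$$
G_t(w)=\bI\{w\ge b\}\Big[e^{-\alpha t}G(w+t)+\int_0^t\alpha e^{-\alpha(t-s)}\,\Gamma G_s(w+t-s)\,ds\Big].
$$
Start Picard iteration from $G_t\equiv G$. By \eqref{eq-lip}, the iterates converge in the sup-norm to the unique solution, uniformly in $(b,G)$ and in bounded $t$. Each iterate lies in $\cG$ and has the stated mass, continuity and monotonicity properties, and so does the limit. The semigroup property follows from uniqueness.
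\end{proof}

\begin{lem}\label{lem-approx}
Let $b=0$ for the regulated system and $b=-\infty$ for the free one. For $w\ge b$,
\begin{equation}\label{eq-prelimit}
G^n_t(w)=G_0^n(w+t)-\lambda\int_0^th[G^n_s](w+t-s)\,ds+r^n_t(w).
\end{equation}
Both $\E|r^n_t(w)|$ and $\E|G_t^n(w)-S_t^bG_0^n(w)|$ tend to $0$, uniformly in $w$, in the initial state, and in bounded $t$.
\end{lem}

\begin{proof}
The process $s\mapsto G^n_s(w+t-s)$, $s\le t$, changes only at arrivals, by at most $\bar d/n$ each time. Its martingale part therefore has variance at most $\lambda^nt\bar d^2/n$. Sampling with and without replacement differ by $O(1/n)$ in total variation. So the drift is $-\lambda h[G_s^n](w+t-s)+o(1)$, uniformly in the state. This proves the claim about $r^n$. Now subtract \eqref{eq-ml} from \eqref{eq-prelimit}, use \eqref{eq-lip}, and apply Gronwall's inequality to $\sup_w\E|G_t^n(w)-S_t^bG_0^n(w)|$.
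\end{proof}

For the free dynamics we often remove the service drift, by setting $U_tG(z)=S_t^{-\infty}G(z-t)$. Then
\begin{equation}\label{eq-free}
\partial_tU_tG=-\lambda h[U_tG],\qquad \|U_sG-G+s\lambda h[G]\|=O(s^2).
\end{equation}
Thus $U_tG$ is non-increasing in $t$ and depends on $(\lambda,t)$ only through $\lambda t$. For proper $G$, \eqref{eq-center} gives
\begin{equation}\label{eq-bounded}
0\le m(U_tG)-m(G)\le2\lambda t\av{\xi_1}.
\end{equation}

\section{Fixed points. Proof of Theorem~\ref{thm-unique}}
\label{sec-fp}

\subsection{A comparison principle}

\begin{lem}\label{lem-fp-basic}
Let $G$ be an FP at rate $\lambda>0$. Then $G(0)>0$, $G(w)<G(\infty)$ for all $w$, and
\begin{equation}\label{eq-subcrit}
\lim_{w\to\infty}\lambda\av{\xi_1Q_G(w)}<1 .
\end{equation}
\end{lem}

\begin{proof}
Put $\ell=G(\infty)$. If $G(0)=0$, then $G\equiv0$ by \eqref{eq-lip} and Gronwall's inequality. So $G(0)>0$. The limit in \eqref{eq-subcrit} is $\lambda\av{\xi_1Q_G(\infty)}$, and it is less than $1$ because
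$$
\ell>\ell-G(0)=\lambda\int_\R h[G]\,dw\ge\lambda\ell\av{\xi_1Q_G(\infty)}.
$$

Suppose that $c=\min\{w:G(w)=\ell\}$ is finite. By Assumption~\ref{ass}(ii) and exchangeability, there are a class with $\pi_j>0$ and a $\delta>0$ for which the following event has positive probability: $\xi_1>2\delta$, and at most $k-1$ of the other sizes are at most $2\delta$. On this event $\Delta G(w)>0$ and $Q_G(w)>0$ for $c<w<c+\delta$. So $G$ increases on that interval, a contradiction.
\end{proof}

For $p\in[0,1]$, let $G^{p,\lambda}\in\cG_+$ be the solution of
$$
G(w)=1\wedge\Big(p+\lambda\int_0^wh[G](u)\,du\Big),\qquad w\ge0 .
$$
By \eqref{eq-lip}, the right side is a contraction of $\cG_+$ for the norm $\sup_{w\ge0}e^{-cw}|G(w)|$ when $c$ is large. So $G^{p,\lambda}$ exists, is unique, and is u.o.c.\ continuous in $(p,\lambda)$. It is Lipschitz on $\R_+$, and $G^{0,\lambda}\equiv0$. If $p>0$ and $G^{p,\lambda}$ never reaches $1$, it is an FP. Conversely, every FP $G$ equals $G^{G(0),\lambda}$. Therefore Theorem~\ref{thm-unique} follows from the next lemma.

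\begin{lem}\label{lem-compare}
Let $H$ be an FP at rate $\lambda$, and let $G=G^{p,\lambda}$. If $G(\infty)\ge H(\infty)$, then $G\ge H$.
\end{lem}

\begin{proof}
The case $\lambda=0$ is trivial, so let $\lambda>0$. Note that $p>0$. The function
$$
M(a)=\sup_{w\ge0}\,[H(w)-G(w+a)],\qquad a\ge0,
$$
is continuous and non-increasing. Suppose that $M(0)>0$, and let $a_*=\sup\{a:M(a)>0\}\in(0,\infty]$. For $a<a_*$ the supremum defining $M(a)$ is attained at some $u_a\ge0$, because $G(\infty)\ge H(\infty)$.

\emph{Step 1: the points $u_a$ are bounded.} This is clear if $G$ reaches $1$, so assume that it does not. Then $G$ is an FP. Fix $a<a_*$ and write $K=G(\cdot+a)$, $V=H-K$, $M=M(a)$, $u=u_a$. We have $V\le M$ on all of $\R$. Let $r\le\infty$ be the first zero of $V$ to the right of $u$. Then $V(r)=0$, also when $r=\infty$. By \eqref{eq-fp} and \eqref{eq-id},
\begin{equation}\label{eq-M}
M=\lambda\int_u^r\av{(V(w-\xi_1)-V(w))\,Q_K(w)}dw+\lambda\int_u^r\av{\Delta H(w)\,(Q_K(w)-Q_H(w))}dw .
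\end{equation}
These integrals converge absolutely, since $\av{\xi_1}<\infty$. For $s\ge0$ and finite $r'\in[u,r]$,
$$
\int_u^{r'}(V(w-s)-V(w))\,dw=\int_{u-s}^{r'-s}V\,dw-\int_u^{r'}V\,dw\le sM .
$$
Indeed, $V\ge0$ on $[u,r']$, and the part of $[u-s,r'-s]$ outside $[u,r']$ has length at most $s$. The bound extends to $r'=r=\infty$ by taking limits.

For fixed sizes, $Q_K$ is non-negative and non-increasing. Its restriction to $[u,r)$ is therefore a mixture of indicators of intervals $[u,r')$, with total weight $Q_K(u)\le Q_G(u)$. So the first term in \eqref{eq-M} is at most $M\lambda\av{\xi_1Q_G(u)}$. In the second term $Q_K-Q_H\le\bar dM$, since $K\ge H-M$. Dividing by $M$, we get
$$
1\le\lambda\av{\xi_1Q_G(u)}+\lambda\bar d\int_u^\infty\av{\Delta H(w)}dw .
$$
The right side depends on $a$ only through $u$. By \eqref{eq-subcrit}, it is less than $1$ for large $u$. Hence $u_a\le R$ for some $R$ and all $a<a_*$.

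\emph{Step 2: contact at a finite point is impossible.} By Lemma~\ref{lem-fp-basic}, for $a<a_*$,
$$
G(a)\le G(u_a+a)<H(R)<H(\infty)\le G(\infty).
$$
So $a_*<\infty$ and $M(a_*)=0$. Now put $K=G(\cdot+a_*)$ and $D=K-H$. Then $D\ge0$ on $\R$, and $D(u)=0$ at a limit point $u$ of $u_a$ as $a\uparrow a_*$.

Almost everywhere on $\R_+$ we have $K'\le\lambda h[K]$, so $D'\le\lambda\bar dD$ by \eqref{eq-order}. Hence $D=0$ on $[u,\infty)$. In particular $K<1$ everywhere. It follows that $Q_K>0$, and that $K'=\lambda h[K]$ a.e.\ on $\R_+$.

Let $u_0\ge0$ be the least non-negative number such that $D=0$ on $[u_0,\infty)$. For a.e.\ $w>u_0$ we have $h[H](w)=h[K](w)$, and \eqref{eq-order} gives $\av{D(w-\xi_1)}=0$. By Fubini's theorem there is $s>0$ such that $D(w-s)=0$ for a.e.\ $w>u_0$. By right-continuity, $D=0$ on $[u_0-s,\infty)$. If $u_0>0$, this contradicts minimality. If $u_0=0$, it contradicts $D\ge p$ on $[-a_*,0)$.
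\end{proof}

\subsection{Existence and attraction}

\begin{lem}\label{lem-open}
The set of $(p,\lambda)$ for which $G^{p,\lambda}$ is an improper FP is open in $(0,1)\times[0,\infty)$.
\end{lem}

\begin{proof}
Let $G=G^{p,\lambda}$ and $w\ge R\ge0$. We have
$$
G(w)-G(R)\le\lambda\av{Q_G(R)\int_R^w\Delta G\,du},\qquad \int_R^w\Delta G\,du\le\int_0^{\xi_1}(G(w)-G(R-s))\,ds .
$$
Hence $(1-\theta_R)(G(\infty)-G(R))\le\eta_R$, where
$$
\theta_R=\lambda\av{\xi_1Q_G(R)},\qquad\eta_R=\lambda\av{\int_0^{\xi_1}(G(R)-G(R-s))\,ds}.
$$
So $G$ is an improper FP whenever $\theta_R<1$ and $G(R)+\eta_R/(1-\theta_R)<1$. For fixed $R$ these conditions are open in $(p,\lambda)$. An improper FP satisfies them for large $R$, by \eqref{eq-subcrit} and because $\eta_R\to0$.
\end{proof}

The empty state $G^\emptyset=\bI_{[0,\infty)}$ is the largest element of $\cG_+$. By Lemma~\ref{lem-ml}, $S^0_tG^\emptyset$ decreases to a stationary solution, which we denote by $G^{*,\lambda}$. It is either zero or an FP. It dominates every FP, and it is non-increasing in $\lambda$.

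\begin{lem}\label{lem-structure}
There is $\bar\lambda\in(0,\infty)$ such that $G^{*,\lambda}$ is the unique proper FP for $\lambda<\bar\lambda$, and $G^{*,\lambda}\equiv0$ for $\lambda\ge\bar\lambda$. Theorem~\ref{thm-main}(ii) holds. For every $\lambda$ and every proper $G\in\cG_+$, $S_t^0G\to G^{*,\lambda}$ as $t\to\infty$.
\end{lem}

\begin{proof}
Put $p(\lambda)=G^{*,\lambda}(0)$. The set $\Lambda=\{\lambda:p(\lambda)>0\}$ is an interval containing $0$. Let $\lambda\in\Lambda$. If $G^{*,\lambda}$ were improper, Lemma~\ref{lem-open} would give an FP with a larger value at $0$. So it is proper, and it is the only proper FP by Theorem~\ref{thm-unique}. Lemma~\ref{lem-compare} with $H=G^{*,\lambda}$ shows that
\begin{equation}\label{eq-improper}
G^{p,\lambda}\text{ is an improper FP for }0<p<p(\lambda).
\end{equation}
By Lemma~\ref{lem-open}, for each such $p$ we have $p(\lambda')\ge p$ when $\lambda'$ is near $\lambda$. Hence $\Lambda$ is open in $[0,\infty)$, and $p(\cdot)$ is right-continuous.

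Next, $\Lambda$ is bounded. The integral $\int h[G^{*,\lambda}]\,dw$ is the mean work that a job adds to i.i.d.\ servers. By \eqref{eq-update}, a least loaded selected server $i$ receives at least $\xi_i\wedge\xi_{(k)}$, where $\xi_{(k)}$ is the $k$-th smallest size. By Assumption~\ref{ass}(ii), the integral is thus bounded below by a positive constant. On the other hand, $\lambda\int h[G^{*,\lambda}]\,dw\le1$. We conclude that $\Lambda=[0,\bar\lambda)$ with $0<\bar\lambda<\infty$.

Let $\lambda_i\uparrow\lambda\le\bar\lambda$, so that $p(\lambda_i)\downarrow p\ge p(\lambda)$. Then $G^{*,\lambda_i}\to G^{p,\lambda}$ u.o.c., and the limit satisfies \eqref{eq-fp}. Maximality of $G^{*,\lambda}$ gives $p=p(\lambda)$. Thus $G^{*,\lambda}=G^{p(\lambda),\lambda}$ is u.o.c.\ continuous on $[0,\bar\lambda]$, and it vanishes at $\bar\lambda$.

For strict monotonicity, let $\lambda<\lambda'<\bar\lambda$, $H=G^{*,\lambda'}$ and $D=G^{*,\lambda}-H\ge0$. By \eqref{eq-order},
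$$
D'\le\lambda\bar dD-(1-\lambda/\lambda')H'\quad\text{a.e.\ on }\R_+ .
$$
If $D(u)=0$ for some $u\ge0$, then $D=0$ on $[u,\infty)$, and so $H$ is constant there. This contradicts Lemma~\ref{lem-fp-basic}.

Finally, let $G\in\cG_+$ be proper. We have $S_t^0G\le S_t^0G^\emptyset\to G^{*,\lambda}$, which suffices if $\lambda\ge\bar\lambda$. Otherwise take $0<p<p(\lambda)$. By \eqref{eq-improper}, $H=G^{p,\lambda}(\cdot-a)\le G$ for a large $a>0$. Since $S_t^0H\ge S_t^aH=H$, the trajectory $S^0_tH$ increases to an FP $K$ with $K(\infty)\ge G^{p,\lambda}(\infty)$. By Lemma~\ref{lem-compare}, $K\ge G^{p,\lambda}$. So every limit point of $S^0_tG$ dominates $G^{p,\lambda}$. Let $p\uparrow p(\lambda)$.
\end{proof}

\section{Proof of Theorem~\ref{thm-tight}}
\label{sec-tight}

This proof does not use Sections~\ref{sec-ml} and \ref{sec-fp}. The idea is that, when two quantiles are far apart, the servers below them receive strictly more work than the servers above them.

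Fix $R>0$. Let $f(0)=0$ and $f'(y)=(-1)\vee((y/R)\wedge1)$. Then
$$
f(y+s)-f(y)\le f'(y)s+\omega_R(|s|),\qquad \omega_R(s)=(s^2/R)\wedge2s .
$$
Put $\Phi=n^{-2}\sum_{i,l}f(W^n_i-W^n_l)$. Between arrivals no distance $|W^n_i-W^n_l|$ increases, so neither does $\Phi$. An arrival changes $\Phi$ by an amount $J$ with $|J|\le2|\xi|/n$. By Lemma~\ref{lem-zero}, the increment of $\Phi$ over a unit time interval has mean zero. Since arrivals are Poisson, it follows that $\E J\ge0$ for a job applied to the stationary state.

Let $\kappa_i$ be the work this job adds to server $i$. For a class $j$ job, at most $2d_jn$ ordered pairs contain a selected server. Hence
\begin{equation}\label{eq-J}
nJ\le n^{-2}\sum_{i,l}f'(W^n_i-W^n_l)(n\kappa_i-n\kappa_l)+2d_j\,\omega_R(|\xi|).
\end{equation}
A component placed on a workload $w$ is in service at time $w+s$ exactly when $0\le s<\xi_1$ and fewer than $k$ of the other numbers $W_l+\xi_l$ are at most $w+s$. So, uniformly in $i$ and in the state,
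$$
n\E[\kappa_i\mid W^n]=\zeta(W^n_i)+o(1),\qquad\zeta(w)=\av{\int_0^{\xi_1}Q_{G^n}(w+s)\,ds}.
$$
The function $\zeta$ is non-increasing. Taking expectations in \eqref{eq-J} and discarding pairs at distance less than $R$, we obtain
\begin{equation}\label{eq-drift}
\E\iint_{y-x\ge R}(\zeta(x)-\zeta(y))\,dG^n(x)\,dG^n(y)\le\av{\omega_R(|\xi|)}+o(1).
\end{equation}

Fix $\delta\in(0,1/8)$, write $q_u=q_u(G^n)$, and suppose that $q_{1-2\delta}-q_{2\delta}>R$. Consider sizes with $|\xi|\le R$, and let $0\le s<\xi_1$. For $l\ge2$ put
$$
p_l=G^n(q_\delta+s-\xi_l),\qquad p_l'=G^n(q_{1-\delta}+s-\xi_l).
$$
If $\xi_l>s$, then $p_l<\delta$ and $p'_l\ge G^n(q_{2\delta})\ge2\delta$. If $\xi_l\le s$, then $p'_l\ge1-\delta$ and $p_l\le G^n(q_\delta+R)<1-2\delta$. In both cases $p_l'-p_l\ge\delta$.

Couple the two sets of trials through common uniform variables. With probability at least $\delta^{\bar d}$, all trials fail under $p$ and all succeed under $p'$. For a class with $k<d$ this gives $Q(p)-Q(p')\ge\delta^{\bar d}$. Therefore
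$$
\zeta(q_\delta)-\zeta(q_{1-\delta})\ge\delta^{\bar d}c_R,\qquad c_R=\av{\xi_1\bI\{k<d,\ |\xi|\le R\}}.
$$
Each of $(-\infty,q_\delta]$ and $[q_{1-\delta},\infty)$ has mass at least $\delta$. So \eqref{eq-drift} yields
$$
\limsup_n\pr\{q_{1-2\delta}-q_{2\delta}>R\}\le\frac{\av{\omega_R(|\xi|)}}{\delta^{\bar d+2}\,c_R}=:e(\delta,R).
$$
As $R\to\infty$, the numerator tends to $0$ by dominated convergence, and $c_R$ has a positive limit because the system has cancellations.

If $q_{1-2\delta}-q_{2\delta}\le R$, then $\mathring G^n$ has mass at most $4\delta$ outside $[-R,R]$, since $m(G^n)\in[q_{2\delta},q_{1-2\delta}]$. So we may take $e(R)=1\wedge\inf_\delta[4\delta+e(\delta,R)]$. The last claim holds because random probability measures are tight whenever their mean measures are. \qed

\section{Proof of Theorem~\ref{thm-main}(i)--(iii)}
\label{sec-main}

This proof combines Lemma~\ref{lem-structure} with Theorem~\ref{thm-tight}. In a limit of stationary regimes, the bulk of the workloads is at either finite or infinite distance from the boundary. In the first case it sits at the fixed point and does not move. In the second case it follows the free dynamics, which moves left when $\lambda<\bar\lambda$. The mean displacement is zero, so the second case cannot occur.

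\subsection{Limits of stationary distributions}

Call a distribution on centered elements of $\cP$ \emph{free-invariant} if, for every $t$, it is preserved by applying $U_t$ and then centering. By \eqref{eq-free}, this notion is the same for all $\lambda>0$. For a stationary system, put $a^n=m(G^n)$ in the regulated case and $a^n=\infty$ in the free case.

\begin{lem}\label{lem-limit}
Suppose that $(a^n,\mathring G^n)\Rightarrow(a,G)$ in $[0,\infty]\times\cP$ along a subsequence.

(i) For each $t$, $\E[m(G_t^n)-m(G_0^n)]\to\E\,m(S_t^{-a}G)$. In the regulated case this limit is $0$.

(ii) Almost surely on $\{a<\infty\}$, $G(\cdot-a)=G^{*,\lambda}$. In particular, $a=\infty$ almost surely if $\lambda\ge\bar\lambda$.

(iii) If $\lambda>0$ and $a=\infty$ almost surely, the distribution of $G$ is free-invariant.
\end{lem}

\begin{proof}
The limit $G$ vanishes to the left of $-a$. Apply Lemma~\ref{lem-approx} conditionally on the initial state. It shows that
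$$
G_t^n(\cdot+m(G_0^n))-S_t^{-a^n}\mathring G_0^n\to0\quad\text{in }L^1_{loc},\text{ in probability}.
$$
By Lemma~\ref{lem-ml}, $G_t^n(\cdot+m(G_0^n))$ therefore converges in distribution to $G_t=S_t^{-a}G$, jointly with $(a^n,\mathring G^n_0)$. Since $G_t$ is proper, $m(G_t^n)-m(G_0^n)\Rightarrow m(G_t)$. By stationarity, $(a+m(G_t),\mathring G_t)$ has the same distribution as $(a,G)$.

This gives (iii). It also shows that, given $a<\infty$, the distribution of the proper element $G(\cdot-a)$ is invariant under $S_t^0$. So (ii) follows from the attraction statement of Lemma~\ref{lem-structure}.

By \eqref{eq-center}, $-t\le m(G_t^n)-m(G_0^n)\le\frac2n\sum|\xi|$, where the sum is over the jobs arriving in $[0,t]$. The right side converges in $L^1$ by the law of large numbers. So the increments are uniformly integrable, and their means converge. In the regulated case these means are $0$ by Lemma~\ref{lem-zero}.
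\end{proof}

\begin{lem}\label{lem-upper}
For every $\lambda\ge0$ and $G\in\cP$, $\limsup_{t\to\infty}m(U_tG)/t\le\lambda/\bar\lambda$.
\end{lem}

\begin{proof}
Fix $\lambda'\in(0,\bar\lambda)$. By \eqref{eq-improper} there is an improper FP $H$ at rate $\lambda'$ with $H(\infty)>3/4$. For a large $a$ we have $G\ge H(\cdot-a)$. At rate $\lambda'$, Lemma~\ref{lem-ml} gives $S_t^{-\infty}G\ge S_t^a[H(\cdot-a)]=H(\cdot-a)$. Hence $m(U_tG)\le t+a+q_{3/4}(H)$. By the time change, the upper limit at rate $\lambda$ is at most $\lambda/\lambda'$. Let $\lambda'\uparrow\bar\lambda$.
\end{proof}

\subsection{Completion of the proof}

Part (ii), and the claims about fixed points, are in Lemma~\ref{lem-structure}.

(iii) By Proposition~\ref{prop-finite}(i) and Lemma~\ref{lem-approx}, $\limsup_n\E G^n(w)\le S_t^0G^\emptyset(w)$ for all $t$ and $w$. If $\lambda\ge\bar\lambda$, the right side tends to $0$ as $t\to\infty$. It remains to note that $\E G^n(w)=\pr\{W_1^n(\infty)\le w\}$.

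(i) Let $\lambda<\bar\lambda$. We first prove convergence along any subsequence of stable systems. Systems with $\lambda^n=0$ are empty and can be ignored.

Suppose that the system has cancellations. By Theorem~\ref{thm-tight}, the pairs $(a^n,\mathring G^n)$ are tight. Let $(a,G)$ be a limit point. By Lemma~\ref{lem-limit}(ii), $m(S_t^{-a}G)=0$ on $\{a<\infty\}$. So Lemma~\ref{lem-limit}(i) gives
$$
\E\big[(m(U_tG)/t-1)\,\bI\{a=\infty\}\big]=0 .
$$
The integrand is bounded, by \eqref{eq-bounded}. Letting $t\to\infty$ and using Lemma~\ref{lem-upper}, we get
$$
0\le(\lambda/\bar\lambda-1)\,\pr\{a=\infty\}.
$$
Thus $a<\infty$ almost surely.

Suppose instead that there are no cancellations. Then $h[G]=\av{\Delta G}$, so $\rho(\lambda)=\lambda\av{\xi_1}$, and (ii) gives $\bar\lambda=1/\av{\xi_1}$. For large $n$, $W_1^n$ is dominated by the workload of one fixed stable M/G/1 queue. This queue receives whole class $j$ components at a rate slightly above $\lambda\pi_jd_j$. So $G^n$ is tight in $\cP$, and again every limit point has $a<\infty$.

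In both cases, Lemma~\ref{lem-limit}(ii) shows that $G^n\to G^{*,\lambda}$ weakly, in probability. To treat the atom at $0$, take expectations in \eqref{eq-prelimit} in the stationary regime, with $w=0$ and $t=1$:
$$
\E G^n(0)=\E G^n(1)-\lambda\int_0^1\E h[G^n](u)\,du+o(1)\to G^{*,\lambda}(0).
$$
Weak convergence gives $(G^n(0)-G^{*,\lambda}(0))^+\to0$ in probability. Hence $G^n(0)\to G^{*,\lambda}(0)$ in probability. As $G^{*,\lambda}$ is proper and has no other jump, $\|G^n-G^{*,\lambda}\|\to0$ in probability. In particular $\rho^n\to\rho(\lambda)$. Asymptotic independence follows because $W^n(\infty)$ is exchangeable.

To obtain stability for all large $n$, it remains to show that
\begin{equation}\label{eq-liminf}
\liminf_n\bar\lambda^n\ge\bar\lambda .
\end{equation}
Suppose that $\bar\lambda^n\le\lambda_0<\bar\lambda$ along a subsequence, and fix $\rho_0\in(\rho(\lambda_0),1)$. By Proposition~\ref{prop-finite}(ii), there are stable systems with load $\rho_0$ and rates below $\lambda_0$. Along a further subsequence these rates converge to some $\lambda'\le\lambda_0$. By what we have just proved, $\rho_0=\rho(\lambda')\le\rho(\lambda_0)$, a contradiction. \qed

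\section{The wave and its barriers. Proof of Theorem~\ref{thm-main}(iv)}
\label{sec-wave}

In the first two subsections the system has cancellations, and $U_t$ is taken at rate $\bar\lambda$.

\subsection{Construction of a wave}

By Theorems~\ref{thm-main}(i) and \ref{thm-tight}, every $\mathring G^{*,\lambda}$ has mass at most $e(R)$ outside $[-R,R]$. Also, $m(G^{*,\lambda})\to\infty$ as $\lambda\uparrow\bar\lambda$, and the fixed points are uniformly Lipschitz on $\R_+$. So $\mathring G^{*,\lambda}$ has u.o.c.\ limit points as $\lambda\uparrow\bar\lambda$. Each of them is proper, centered and Lipschitz, and satisfies $\phi'=\bar\lambda h[\phi]$ in integrated form. As $h[\phi]$ is then continuous, each limit point is a wave at rate $\bar\lambda$. Fix one and call it $\phi$.

The arguments of Lemma~\ref{lem-fp-basic} show that $0<\phi<1$. Hence $Q_\phi>0$ for every class, and $Q_\phi<1$ when $k<d$. Since $1=\bar\lambda\av{\int\Delta\phi\,Q_\phi\,dw}$, we get
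\begin{equation}\label{eq-tails}
\bar\lambda\av{\xi_1\bI\{k=d\}}<1<\bar\lambda\av{\xi_1}.
\end{equation}
In words, a server far to the right of the wave drifts left, and a server far to the left drifts right.

Moreover, $\phi'>0$ everywhere. Indeed, choose $s>0$ with $\av{\bI\{\xi_1\ge s\}}>0$. If $\phi'(w)=0$, then $\av{\Delta\phi(w)}=0$. So $\phi$ is constant on $[w-s,w]$, and $\phi'(w-s)=0$. Iterating gives $\phi(w)=\phi(-\infty)=0$, which is false.

\subsection{Barriers}

We now lift the wave by an amount of order $\epsilon$. The lifted profile moves slightly faster than the wave in both tails, and at most $O(\epsilon)$ slower on a window that does not depend on $\epsilon$.

\begin{lem}\label{lem-barrier}
There are constants $R,C>0$, $\epsilon_0\in(0,1/12)$ and a $C^1$ function $\psi:\R\to[1,3]$ with the following property. For $0<\epsilon\le\epsilon_0$, put $B_\epsilon=\phi+\epsilon\psi$, $\tilde Q=Q_{B_\epsilon\wedge1}$ and $\tilde h=\langle\Delta B_\epsilon\,\tilde Q\rangle$. Then
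$$
\bar\lambda\tilde h(w)>(1+\epsilon)B_\epsilon'(w)\quad\text{for }|w|\ge R,\qquad
\bar\lambda\tilde h(w)>(1-C\epsilon)B_\epsilon'(w)\quad\text{for }|w|\le R .
$$
\end{lem}

\begin{proof}
Let $\beta=\bar\lambda\av{\Delta\phi}$ and $N=3\bar d+2$. The function $\beta$ is bounded, Lipschitz and integrable, and $0<\phi'\le\beta$. For any $C^1$ function $\psi$ with values in $[1,3]$ we have $Q_\phi-3\bar d\epsilon\le\tilde Q\le Q_\phi$. Therefore
\begin{equation}\label{eq-lin}
\epsilon^{-1}\big[\bar\lambda\tilde h-(1+\epsilon)B_\epsilon'\big]>\bar\lambda\langle\Delta\psi\,\tilde Q\rangle-(1+\epsilon)\psi'-N\beta .
\end{equation}
We choose $\psi$ to make the right side non-negative in both tails.

By \eqref{eq-tails} there is $R_0$ with $\bar\lambda\av{\xi_1Q_\phi(R_0)}<1$. So the kernel $\nu(s)=\bar\lambda\av{Q_\phi(R_0)\bI\{0\le s<\xi_1\}}$ has integral less than $1$. The function $g_+=N\sum_{i\ge0}\nu^{*i}*\beta$ is positive, continuous and integrable, and it satisfies
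$$
g_+=\nu*g_++N\beta .
$$

Again by \eqref{eq-tails}, there are $\eta,\gamma>0$ with $\bar\lambda\langle\int_0^{\xi_1}e^{-\eta s}ds\rangle=1+3\gamma$. Put
$$
g_-(w)=\frac N\gamma\,\sup_{s\ge0}e^{-\eta s}\beta(w+s).
$$
This function is continuous, $\gamma g_-\ge N\beta$, and $g_-(w-s)\ge e^{-\eta s}g_-(w)$ for $s\ge0$. It is also integrable. Indeed, for $s\in[i,i+1]$,
$$
\beta(w+s)\le\bar\lambda\av{\phi(w+i+1)-\phi(w+i-\xi_1)},
$$
and the right side has integral $\bar\lambda\av{1+\xi_1}$ in $w$, for every $i$.

Take $R>R_0\vee1$ and a continuous $\chi$ with $\bI_{[R,\infty)}\le\chi\le\bI_{[R-1,\infty)}$. Define
$$
\psi(w)=2+\int_{-\infty}^w\big[\chi(-u)g_-(u)-\chi(u)g_+(u)\big]\,du .
$$
If $R$ is large, then $1\le\psi\le3$.

Let $w\ge R$. We have $\psi'\ge-g_+$ everywhere, $\psi'(w)=-g_+(w)$, and $0\le\tilde Q(w)\le Q_\phi(R_0)$. So the right side of \eqref{eq-lin} is at least $-\nu*g_++g_+-N\beta=0$.

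Let $w\le-R$. Then $\psi'(w)=g_-(w)$ and
$$
\Delta\psi(w)\ge g_-(w)\int_0^{\xi_1}e^{-\eta s}ds,\qquad \tilde Q(w)\ge1-\bar d\,(\phi(-R)+3\epsilon).
$$
If $R$ is large and $\epsilon_0\le\gamma$ is small, the right side of \eqref{eq-lin} is at least $(1+2\gamma)g_--(1+\gamma)g_--N\beta\ge0$.

Now fix $R$. On $[-R,R]$, both $\bar\lambda\tilde h$ and $B'_\epsilon$ equal $\phi'+O(\epsilon)$ uniformly, and $\phi'$ is bounded away from $0$. This gives the second inequality for a suitable $C$, after decreasing $\epsilon_0$.
\end{proof}

Put $B_0=\phi$. For $0\le\epsilon\le\epsilon_0$ and $G\in\cP$, measure the position of $G$ against the barrier by
$$
A_\epsilon(G)=\sup\{a:\ G(\cdot+a)\le B_\epsilon\},\qquad\sup\emptyset=-\infty .
$$
The set in braces is empty or is a closed half-line, since $G$ is monotone and $B_\epsilon$ is continuous. Choose $w_0$ with $B_{\epsilon_0}(w_0)<1/4$. Then
\begin{equation}\label{eq-Am}
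A_\epsilon(G)+w_0\le q_{1/4}(G)\le m(G).
\end{equation}
For $\epsilon>0$, $A_\epsilon(G)$ is finite, because $B_\epsilon\ge\epsilon$ everywhere and $B_\epsilon>1$ near $+\infty$. Let $\cC_\epsilon$ be the set of $G$ that touch the barrier inside the window:
$$
\cC_\epsilon=\{G\in\cP:\ A_\epsilon(G)>-\infty,\ \ G(w+A_\epsilon(G))=B_\epsilon(w)\text{ for some }|w|\le R\}.
$$
The function $A_\epsilon$ is upper semicontinuous, and $\cC_\epsilon$ is a translation invariant Borel set.

\begin{lem}\label{lem-speed}
For $0<\epsilon\le\epsilon_0$, $G\in\cP$ and $t\ge0$,
$$
A_\epsilon(U_tG)-A_\epsilon(G)\ge(1+\epsilon)t-(C+1)\epsilon\int_0^t\bI\{U_sG\in\cC_\epsilon\}\,ds .
$$
\end{lem}

\begin{proof}
The left side is non-decreasing in $t$, so it is at least the integral of its a.e.\ derivative. By the semigroup property and translation invariance, it suffices to prove the following. Let $A_\epsilon(G)=0$. Put $c=1-C\epsilon$ if $G\in\cC_\epsilon$, and $c=1+\epsilon$ otherwise. Then $A_\epsilon(U_sG)\ge cs$ for all small $s$.

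Suppose not, and write $B=B_\epsilon$. There are $s_i\downarrow0$ and points $z_i$ with
\begin{equation}\label{eq-cross}
B(z_i-cs_i)<U_{s_i}G(z_i)\le G(z_i)\le B(z_i).
\end{equation}
The $z_i$ are bounded, since $G(z_i)>\epsilon$ and $B(z_i-cs_i)<1$. Assume that $z_i\to w$. Then $G(z_i)\to B(w)$, and $G(w)=B(w)$ because $G$ is upper semicontinuous. For $w'>w$ we have $B(w')\ge G(w')\ge B(w)$, so $B'(w)\ge0$. If $G\notin\cC_\epsilon$, then $|w|>R$. In all cases, Lemma~\ref{lem-barrier} gives $\bar\lambda\tilde h(w)>cB'(w)$.

On the other hand, \eqref{eq-free} and \eqref{eq-cross} give
$$
s_i\bar\lambda h[G](z_i)\le B(z_i)-B(z_i-cs_i)+O(s_i^2).
$$
Since $G\le B\wedge1$,
$$
h[G](z_i)\ge\langle\Delta G(z_i)\,\tilde Q(z_i)\rangle\ge\langle(G(z_i)-B(z_i-\xi_1))\,\tilde Q(z_i)\rangle\to\tilde h(w).
$$
Hence $\bar\lambda\tilde h(w)\le cB'(w)$, a contradiction.
\end{proof}

\subsection{The free velocity and the stability threshold}

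Suppose that the system has cancellations. At rate $\bar\lambda$, Lemma~\ref{lem-speed} and \eqref{eq-Am} give $\liminf_tm(U_tG)/t\ge1-C\epsilon$ for all small $\epsilon$. Together with Lemma~\ref{lem-upper} and the time change, this shows that at any rate $\lambda$
\begin{equation}\label{eq-velocity}
\lim_{t\to\infty}m(U_tG)/t=\lambda/\bar\lambda\qquad\text{for every }G\in\cP .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-main}(iv)]
In view of \eqref{eq-liminf}, it suffices to show that for $\lambda^n\equiv\lambda>\bar\lambda$ only finitely many of the systems are stable.

Without cancellations, $W_1^n$ dominates the workload of the M/G/1 queue fed by the classes with $k_j=d_j$. The load of this queue tends to $\lambda/\bar\lambda>1$, which proves the claim.

With cancellations, suppose that infinitely many of the systems are stable. By Theorem~\ref{thm-tight}, there is a limit point $(a,G)$ as in Lemma~\ref{lem-limit}. By that lemma, $a=\infty$ almost surely and $\E\,m(U_tG)=t$ for all $t$. By bounded convergence, this contradicts \eqref{eq-velocity}.
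\end{proof}

\section{Proofs of Theorems~\ref{thm-wave} and \ref{thm-critical}}
\label{sec-critical}

Both theorems follow from the next proposition, in which $\cW$ is defined using the wave $\phi$ fixed in Section~\ref{sec-wave}. The idea is as follows. In a stationary regime the barrier position moves at the same mean velocity as the wave. Contact in the tails alone would make it move faster, so contact inside the window has positive probability, uniformly in $\epsilon$. Letting $\epsilon\to0$ produces contact with the wave itself, and such contact spreads backward in time.

\begin{prop}\label{prop-invariant}
If the system has cancellations, every free-invariant distribution $\mu$ is concentrated on $\cW$.
\end{prop}

\begin{proof}
Take $U_t$ at rate $\bar\lambda$. We start with two observations.

First, suppose that a translation invariant Borel set is mapped into itself by every $U_t$. Then it differs from each of its preimages by a $\mu$-null set. So conditioning $\mu$ on it, or on its complement, preserves free-invariance. The set $\{A_0>-\infty\}$ is of this kind, because $U_t\phi=\phi(\cdot-t)$ and monotonicity give
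\begin{equation}\label{eq-A0}
A_0(U_tG)\ge A_0(G)+t .
\end{equation}
So is $\cW$, because the restriction of \eqref{eq-free} to a coset of $\LL$ is a closed Lipschitz equation.

Second, suppose that $A_\epsilon$ is finite $\mu$-almost surely, where $0\le\epsilon\le\epsilon_0$. Then
\begin{equation}\label{eq-mean}
\E_\mu[A_\epsilon(U_1G)-A_\epsilon(G)]=\E_\mu[m(U_1G)-m(G)]=1 .
\end{equation}
For the first equality, apply Lemma~\ref{lem-zero} to $A_\epsilon-m$. This is a function of the centered state, and its increment is bounded below, by \eqref{eq-bounded}. For the second, invariance gives $\E_\mu m(U_tG)=t\,\E_\mu m(U_1G)$ for integer $t$, and we use \eqref{eq-bounded} and \eqref{eq-velocity}.

Now suppose that $\mu(\cW)<1$. After conditioning, we may assume that $\mu(\cW)=0$.

\emph{Step 1: $\mu(\cC_0)>0$.} For $\epsilon>0$, Lemma~\ref{lem-speed} and \eqref{eq-mean} give $1\ge1+\epsilon-(C+1)\epsilon\,\mu(\cC_\epsilon)$. So $\mu(\cC_\epsilon)\ge1/(C+1)$. Hence, with probability at least $1/(C+1)$, $G\in\cC_{1/i}$ for infinitely many $i$. For such $G$ and $i$ there are $a_i$ and $w_i\in[-R,R]$ with
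$$
G(\cdot+a_i)\le B_{1/i},\qquad G(w_i+a_i)=B_{1/i}(w_i).
$$
For large $i$ the last value stays in a compact subset of $(0,1)$, so the $a_i$ are bounded. Let $(a,w)$ be a limit point of $(a_i,w_i)$. Then $G(\cdot+a)\le\phi$, and $G(w+a)=\phi(w)$ by upper semicontinuity. Since $\phi$ is strictly increasing, $a=A_0(G)$. Thus $G\in\cC_0$.

\emph{Step 2: contact recurs.} Condition $\mu$ on $\{A_0>-\infty\}$, which contains $\cC_0$. By \eqref{eq-A0} and \eqref{eq-mean}, almost surely $A_0(U_tG)=A_0(G)+t$ for all integers $t\ge0$. By the Poincar\'e recurrence theorem, there is a $G\notin\cW$ with this property for which $U_tG\in\cC_0$ at infinitely many integer times. Translate it so that $A_0(G)=0$, and put
$$
D_t(z)=\phi(z-t)-U_tG(z)\ge0,\qquad Z_t=\{z:D_t(z)=0\}.
$$
The sets $Z_t$ are closed, since $D_t$ is lower semicontinuous. By the choice of $G$, there are times $t_i\to\infty$ and points $z_i\in Z_{t_i}$ with $|z_i-t_i|\le R$.

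\emph{Step 3: contact spreads.} By \eqref{eq-free} and \eqref{eq-order},
$$
\partial_tD_t(z)\ge\bar\lambda\av{D_t(z-\xi_1)\,Q_\phi(z-t)}-\bar\lambda\bar d\,D_t(z).
$$
In particular, $e^{\bar\lambda\bar dt}D_t(z)$ is non-decreasing in $t$, so $Z_t\subset Z_0$. Let $t>0$ and $z\in Z_t$. Then $t$ is an interior minimum of $s\mapsto D_s(z)$, so $\partial_tD_t(z)=0$. Since $Q_\phi>0$, it follows that $\av{D_t(z-\xi_1)}=0$. As $Z_t$ is closed, $z-\Xi\subset Z_t$. Iterating, we find that
$$
z_i-\Sigma\subset Z_0\quad\text{for all }i,
$$
where $\Sigma$ is the additive semigroup generated by $\Xi$.

We use a standard fact \cite[Section V.4a]{Feller}. If $\LL=\R$, then for each $\delta>0$ the set $\Sigma$ meets every interval of length $\delta$ that lies far enough to the right. If $\LL=\sigma\Z$, then $\Sigma$ contains all large multiples of $\sigma$.

Since $z_i\to\infty$, in the first case $Z_0$ is dense, and so $Z_0=\R$. In the second case, pass to a subsequence along which $z_i$ converges modulo $\sigma$. Then $Z_0$ contains a coset of $\sigma\Z$. Either way $G\in\cW$, a contradiction.
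\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-wave}]
A wave $\hat\phi$ at rate $\lambda$ satisfies $U_t\hat\phi=\hat\phi(\cdot-t)$. So \eqref{eq-velocity} forces $\lambda=\bar\lambda$. The point mass at the centered version of $\hat\phi$ is free-invariant, so $\hat\phi\in\cW$. After a translation, $D=\phi-\hat\phi$ is non-negative and has zeros tending to $-\infty$. By \eqref{eq-order}, $D'\le\bar\lambda\bar dD$. Hence $D\equiv0$. In particular, all limit points of $\mathring G^{*,\lambda}$ as $\lambda\uparrow\bar\lambda$ coincide with $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-critical}]
The distributions of $\mathring G^n$ are tight by Theorem~\ref{thm-tight}. In both cases (a) and (b), Lemma~\ref{lem-limit} shows that every limit point is free-invariant. So (i) follows from Proposition~\ref{prop-invariant}. In the non-lattice case, $\phi$ is the only centered element of $\cW$. Weak convergence to a continuous distribution function is uniform, which gives (ii). Part (iii) follows from Lemma~\ref{lem-limit}(i), since invariance, \eqref{eq-bounded} and \eqref{eq-velocity} give $\E\,m(U_1G)=\lambda/\bar\lambda$ for every limit point.
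\end{proof}

\section{Further discussion: the finite mean assumption}
\label{sec-example}

Cancellation can keep a finite system stable even when component sizes have infinite mean. One might therefore hope to weaken Assumption~\ref{ass}(i). The following example shows that no moment of order less than $1$ suffices for Theorem~\ref{thm-main}.

Take one class, with $d=2$, $k=1$, and i.i.d.\ sizes with tail $\bar F(s)=(1+s)^{-\theta}$, where $1/2<\theta<1$. A job raises the largest workload by at most $\xi_1\wedge\xi_2$, which has finite mean. So the largest workload is dominated by that of an M/G/1 queue (a comparison used in \cite{RBB19}), and $\bar\lambda^n>0$ for every $n$.

Suppose that $G$ is an FP at some rate $\lambda>0$. Put $p=G(0)>0$ and $x=1-G$. For a.e.\ $w>0$,
$$
-x'(w)=2\lambda\,\E[G(w)-G(w-\xi_1)]\;\E\,x(w-\xi_2)\ge2\lambda p\,\bar F(w)\,\big(x(w)\vee\bar F(w)\big).
$$
It follows that
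$$
2\lambda p\int_w^\infty\bar F(s)^2\,ds\le x(w)\le\exp\Big(-2\lambda p\int_0^w\bar F(s)\,ds\Big).
$$
The left side decays like a power of $w$, and the right side faster than any power. So there is no FP, and $G^{*,\lambda}\equiv0$. The proof of Theorem~\ref{thm-main}(iii), which uses no moments, now shows that $W_1^n(\infty)\Rightarrow\infty$ for every $\lambda>0$.

\end{document}
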